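\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}

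\title[Mutual covering and common grounds]{Mutual covering and the downward directedness of grounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Set-theoretic geology, Downward directed grounds hypothesis, Uniform covering, Chain condition, Generic multiverse}
\subjclass[2020]{Primary 03E40, 03E45; Secondary 03E35}

\begin{document}

\begin{abstract}
We show that two transitive models of ZFC with the same ordinals have a common $\ka$-c.c.\ ground if and only if each $\ka$-uniformly covers the other. The models are not assumed to have a common forcing extension. This generalizes both Usuba's theorem on the downward directedness of grounds and Bukovsk\'y's characterization of forcing extensions. We also show that fewer than $\ka$ many $\ka$-c.c.\ grounds have a common $\ka$-c.c.\ ground, that $\mu$ many grounds of size at most $\mu$ have a common ground of size at most $2^\mu$, and that these bounds are optimal.
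\end{abstract}
\maketitle

\section{Introduction}

A \emph{ground} of a model of set theory is an inner model of ZFC over which it is a set forcing extension. Grounds are definable, by a theorem of Laver \cite{Laver} and Woodin, and Fuchs-Hamkins-Reitz \cite{FHR} began the study of their structure under the name of set-theoretic geology. They asked whether the grounds must be downward directed, a statement called the DDG. Usuba proved its strong form.

\begin{thm}[Usuba \cite{U1}]\label{DDG}
Every set-indexed family of grounds of $V$ has a common ground.
\end{thm}

This theorem has two limitations. First, it applies to models which are already known to have a common forcing extension. Second, the common ground is farther from $V$ than the given grounds are. Let us call $W$ a \emph{$\ka$-c.c.\ ground} of $M$ if $M$ is an extension of $W$ by a poset which has the $\ka$-c.c.\ in $W$. From fewer than $\ka$ grounds, each given by a poset of size $<\ka$, the proof in \cite{U1} obtains a $\ka^{++}$-c.c.\ ground; an inspection improves this to $\ka^+$. The loss comes from taking the union of a chain long enough for the approximation property to apply. For $\ka$-c.c.\ grounds the chain must have length $\ka^+$, and the method gives $\ka^{++}$.

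In this paper we remove both limitations. We use Bukovsk\'y's covering property, but for two models neither of which need contain the other.

\begin{define}
Let $M$ and $N$ be transitive models of ZFC with the same ordinals, and let $\ka$ be regular and uncountable in both. We say that $N$ \emph{$\ka$-uniformly covers} $M$ if for every ordinal $\theta$ and every $f:\theta\to\theta$ in $M$, there is a function $F\in N$ such that $f(\xi)\in F(\xi)\subseteq\theta$ and $\ot(F(\xi))<\ka$ for all $\xi<\theta$.
\end{define}

\begin{thm}\label{main}
Let $M$ and $N$ be transitive models of ZFC with the same ordinals, and let $\ka$ be regular and uncountable in both. Then the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ $\ka$-uniformly cover each other.
\item Some $W$ is a $\ka$-c.c.\ ground of both $M$ and $N$.
\end{enumerate}
\end{thm}

The case $N\subseteq M$ is Bukovsk\'y's theorem \cite{Buk}. Two $\ka$-c.c.\ grounds of $V$ cover $V$, hence each other, so the theorem also contains the DDG, with no loss in the chain condition. Both of these earlier theorems are used in the proof. Note that (1) does not mention forcing. Thus we obtain a combinatorial criterion for two models to lie in the same generic multiverse.

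The strong DDG also holds without loss.

\begin{thm}\label{family}
Let $\ka$ be a regular uncountable cardinal. The intersection of fewer than $\ka$ many $\ka$-c.c.\ grounds of $V$ contains a $\ka$-c.c.\ ground of $V$.
\end{thm}

Next we consider the \emph{size} of a ground $W$ of $V$, by which we mean the least cardinality, computed in $V$, of a poset by which $V$ is an extension of $W$. Bounds on the size of a common ground have been derived from its chain condition using the appendix of Sargsyan-Schindler \cite{SS}; see Usuba \cite{U2} and Schlutzenberg \cite{Schl}. For two grounds of size $<\ka$, the bound stated in \cite{U2} is $2^{2^{\ka^{++}}}$.

\begin{thm}\label{size}
Let $\mu$ be an infinite cardinal. The intersection of at most $\mu$ many grounds of size $\le\mu$ contains a ground over which $V$ is generic for a $\mu^+$-c.c.\ poset of size $\le 2^\mu$.
\end{thm}

It is natural to ask whether the restriction on the number of grounds in Theorem \ref{family} can be dropped, and whether $2^\mu$ can be lowered in Theorem \ref{size}. Both answers are negative. A \emph{Cohen ground} is a ground over which $V$ is obtained by adding one Cohen real.

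\begin{thm}\label{optimal}
Assume GCH.
\begin{enumerate}
\item For every uncountable cardinal $\la$, there is a cofinality preserving forcing extension in which, for every regular uncountable $\ka\le\la$, there are $\ka$ many Cohen grounds whose intersection contains no $\ka$-c.c.\ ground.
\item Let $\nu\le\mu$ be infinite cardinals with $\nu$ regular, and let $\theta$ be a cardinal with $\cf(\theta)>\mu$. There is a cofinality preserving forcing extension in which $2^\mu=\theta$, and there are two grounds of size $\le\nu$ whose intersection contains no ground of size $<2^\mu$. If $\nu=\mu$ and $\theta=\mu^+$, the extension satisfies GCH.
\end{enumerate}
\end{thm}

In Sections \ref{sec:cover} and \ref{sec:ground} we show that models which cover each other have some common ground. In Section \ref{sec:cc} we enlarge it to one with the right chain condition, which proves Theorems \ref{main} and \ref{family}. Theorems \ref{size} and \ref{optimal} are proved in Sections \ref{sec:size} and \ref{sec:opt}. The last section gives applications to the generic multiverse and to mantles.

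\section{Basic notions and facts}

A \emph{model} is a transitive model of ZFC, either a set or a proper class. Models that appear together have the same ordinals. We do not assume that one of them is definable in, or amenable to, another. When we work in a model $V$, its grounds are uniformly definable (\cite{FHR}), and a family of grounds of $V$ is understood to be given by a sequence of parameters in $V$. We abbreviate ``$\ka$-uniformly covers'' to ``$\ka$-covers''.

\begin{note}\label{basic}
Suppose $N$ $\ka$-covers $M$. By G\"odel pairing, this applies to functions between finite products of ordinals as well.
\begin{enumerate}
\item Let $f\in M$ be a function on an ordinal whose values are sets of ordinals of size $\le\ka$ in $M$. Then there is $F\in N$ with $f(\xi)\subseteq F(\xi)$ and $\size{F(\xi)}^N\le\ka$ for all $\xi$. To see this, choose enumerations of the sets $f(\xi)$ in $M$, cover the map sending $\seq{\xi,j}$ to the $j$-th element of $f(\xi)$, and take the union over $j<\ka$.
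\item If each $f(\xi)$ has order type $<\ka$, then so can each $F(\xi)$. Indeed, covering $\xi\mapsto\ot(f(\xi))$ gives $\gamma\in N$ with $\ot(f(\xi))\le\gamma(\xi)<\ka$, and we use increasing enumerations and take the union only over $j<\gamma(\xi)$.
\item By (2), $\ka$-covering is a transitive relation.
\item Every cardinal $\ge\ka$ of $N$ is a cardinal of $M$.
\end{enumerate}
\end{note}

\begin{fact}[Bukovsk\'y \cite{Buk}; see also \cite{FFS}]\label{Buk}
Let $W$ be a definable inner model of ZFC in $V$, and let $\ka$ be a regular uncountable cardinal. Then $W$ is a $\ka$-c.c.\ ground of $V$ if and only if $W$ $\ka$-covers $V$.
\end{fact}

\begin{fact}[{\cite[Theorem 13.9]{Jech}}]\label{inner}
A definable transitive class $W$ is an inner model of ZF if it is closed under the G\"odel operations and every subset of $W$ is contained in an element of $W$.
\end{fact}

If $\bbD$ is a complete subalgebra of a complete Boolean algebra $\bbB$, let $\pi_\bbD(b)$ be the least element of $\bbD$ above $b$. The map $\pi_\bbD$ preserves arbitrary joins, and $\pi_\bbD(b\wedge d)=\pi_\bbD(b)\wedge d$ for $d\in\bbD$. For the next fact, see Grigorieff \cite{Gri} or Chapters 15 and 16 of Jech \cite{Jech}.

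\begin{fact}\label{inter}
Let $U$ be a model, $\bbB$ a complete Boolean algebra of $U$, and $G$ a $(U,\bbB)$-generic filter.
\begin{enumerate}
\item Let $\dot X$ be a name for a subset of $Z\in U$, and let $\bbD$ be the complete subalgebra generated by $\{\bv{z\in\dot X}:z\in Z\}$. Then $U[G\cap\bbD]=U[\dot X^G]$, the least model containing $U$ and $\dot X^G$. Generic filters which give the same value to $\dot X$ have the same intersection with $\bbD$.
\item Let $\bbD\in U$ be a complete subalgebra, and let $I$ be the ideal $\{b\in\bbB:\pi_\bbD(b)\notin G\}$. Then $U[G]$ is a forcing extension of $U[G\cap\bbD]$ by the poset of nonzero elements of $\bbB/I$.
\end{enumerate}
\end{fact}

$\Fn(I,2,\nu)$ is the poset of partial functions from $I$ to $2$ of size $<\nu$, and $\Fn(I,2)=\Fn(I,2,\om)$.

\section{Covering functions in the intersection}\label{sec:cover}

Usuba finds covering functions in the intersection of two grounds by alternating between the grounds inside their common extension. We have no such extension, so we will simulate the alternation inside one of the two models. The following lemma replaces the approximation property. It is a version for directed sets of the lemmas on narrow trees in \cite[Section 4]{U1}, which go back to Kurepa. The set $X$ in it is arbitrary, and need not lie in a forcing extension of $N$.

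\begin{lemma}\label{branch}
Let $N$ be a model, $\ka$ a regular uncountable cardinal of $N$, $Z\in N$, and $D=([Z]^{\le\ka})^N$. Let $X\subseteq Z$. Suppose there is a function $T\in N$ such that $X\cap y\in T(y)$ and $\size{T(y)}^N<\ka$ for all $y\in D$. Then $X\in N$.
\end{lemma}
\begin{proof}
All constructions are carried out in $N$, and $y,z$ range over $D$. Keep in $T(y)$ only those $t\subseteq y$ such that $t\cap z\in T(z)$ for all $z\subseteq y$. The hypothesis still holds, and now $T$ is closed under restrictions. Let
\[
T^*(y)=\{t\in T(y):\forall z\supseteq y\ \exists u\in T(z)\ (u\cap y=t)\}.
\]
Then $X\cap y\in T^*(y)$.

For $y\subseteq z$, restriction to $y$ maps $T^*(z)$ into $T^*(y)$. This map is onto. Otherwise, take $t\in T^*(y)$ outside its range. Each $u\in T(z)$ with $u\cap y=t$ has no extension in $T(z_u)$ for some $z_u\supseteq z$. Then $z\cup\bigcup_u z_u\in D$, and $t$ has no extension in $T(z\cup\bigcup_u z_u)$, a contradiction.

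Next, there is $y^*$ such that the restriction $T^*(z)\to T^*(y^*)$ is one-to-one for every $z\supseteq y^*$. If not, we can build an increasing sequence $\seq{y_i:i<\ka}$ such that no restriction $T^*(y_{i+1})\to T^*(y_i)$ is one-to-one. Let $z=\bigcup_{i<\ka}y_i$. Since the restrictions are onto, for each $i$ there is a pair of elements of $T^*(z)$ which agree on $y_i$ but not on $y_{i+1}$. Different $i$ give different pairs, contradicting $\size{T^*(z)}<\ka$.

Let $t=X\cap y^*\in N$. For $z\supseteq y^*$, the set $X\cap z$ is the unique $u\in T^*(z)$ with $u\cap y^*=t$. The union of these sets is $X$, so $X\in N$.
\end{proof}

For $X\subseteq\theta\times\theta$, the \emph{sections} of $X$ are the sets $\{\eta:\seq{\xi,\eta}\in X\}$ for $\xi<\theta$.

\begin{prop}\label{common cover}
Suppose $M$ and $N$ $\ka$-cover each other. For every $f:\theta\to\theta$ in $M$, there is $X\in M\cap N$ such that $f\subseteq X\subseteq\theta\times\theta$ and every section of $X$ has size $\le\ka^+$ in $M$.
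\end{prop}
\begin{proof}
Call a subset of $\theta\times\theta$ a \emph{slalom} if all its sections have size $\le\ka$. For a large $\delta$, let $\seq{E_\alpha:\alpha<\delta}\in M$ list the slaloms of $M$, and let $\seq{F_\alpha:\alpha<\delta}\in N$ list the slaloms of $N$, with repetitions allowed. Apply Note \ref{basic}(1) to all sections of all members of a list at once. We obtain functions $m,n:\delta\to\delta$ with $m\in M$ and $n\in N$ such that
\[
E_\alpha\subseteq F_{n(\alpha)}\quad\text{and}\quad F_\alpha\subseteq E_{m(\alpha)}\qquad(\alpha<\delta).
\]
Now cover $n$ itself: take $n^*\in M$ with $n(\alpha)\in n^*(\alpha)\subseteq\delta$ and $\ot(n^*(\alpha))<\ka$. In $M$, choose $k:\delta\to\delta$ with $E_{k(\alpha)}=\bigcup\{E_{m(\beta)}:\beta\in n^*(\alpha)\}$. Then
\[
E_\alpha\subseteq F_{n(\alpha)}\subseteq E_{k(\alpha)}\qquad(\alpha<\delta).
\]
Still in $M$, choose $\seq{\alpha_i:i<\ka^+}$ recursively so that $E_{\alpha_i}=f\cup\bigcup_{j<i}E_{k(\alpha_j)}$, and let $X=\bigcup_{i<\ka^+}E_{\alpha_i}$. This is an increasing union, $f\subseteq X\in M$, and the sections of $X$ have size $\le\ka^+$. Moreover
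\begin{equation}\label{between}
E_{\alpha_i}\subseteq F_{n(\alpha_i)}\subseteq X\qquad(i<\ka^+).
\end{equation}

It remains to show that $X\in N$. Let $\seq{y_\beta:\beta<\delta'}\in N$ enumerate $([\theta\times\theta]^{\le\ka})^N$ without repetitions. By Note \ref{basic}(1), there is $\seq{x_\beta:\beta<\delta'}\in M$ with $y_\beta\subseteq x_\beta$ and $\size{x_\beta}^M\le\ka$. In $M$, let $i(\beta)$ be the least $i<\ka^+$ with $X\cap x_\beta\subseteq E_{\alpha_i}$. By \eqref{between},
\[
X\cap y_\beta=F_{n(\alpha_{i(\beta)})}\cap y_\beta.
\]
The function $\beta\mapsto\alpha_{i(\beta)}$ is in $M$, so there is $S\in N$ with $\alpha_{i(\beta)}\in S(\beta)\subseteq\delta$ and $\ot(S(\beta))<\ka$. Put
\[
T(y_\beta)=\{F_{n(\alpha)}\cap y_\beta:\alpha\in S(\beta)\}.
\]
Then $T\in N$ satisfies the hypothesis of Lemma \ref{branch}, so $X\in N$.
\end{proof}

\section{Existence of a common ground}\label{sec:ground}

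We now assemble the sets given by Proposition \ref{common cover} into a ground. We adapt the gluing argument of \cite[Proposition 5.1]{U1}. Since $N$ need not be a class of $M$, we cannot apply the pigeonhole principle in $M$ to the approximations that lie in $N$. Instead we find one ground which lies below all sufficiently high approximations.

The next definition and two lemmas take place in an arbitrary model $V$, with a fixed regular uncountable cardinal $\nu$.

\begin{define}
A cardinal $\theta$ is \emph{high} if $\nu<\theta=\beth_\theta$. For high $\theta$, a set $A$ of ordinals is \emph{$\theta$-good} if for every $f:\theta\to\theta$ there is $F\in L[A]$ with $f(\xi)\in F(\xi)\subseteq\theta$ and $\ot(F(\xi))<\nu$ for all $\xi<\theta$. The \emph{trace} of $A$ is the set of bounded subsets of $\nu^{++}$ which belong to $L[A]$.
\end{define}

A $\theta$-good set is $\theta'$-good for every high $\theta'<\theta$. The proof of the following lemma follows Hamkins's uniqueness argument in \cite{Laver}.

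\begin{lemma}\label{unique}
If $A_0$ and $A_1$ are $\theta$-good and have the same trace, then $L[A_0]\cap V_\theta=L[A_1]\cap V_\theta$.
\end{lemma}
\begin{proof}
Let $K_e=L[A_e]$ for $e<2$. Every element of $K_e\cap V_\theta$ is coded in $K_e$ by a bounded subset of $\theta$. So we fix $\gamma<\theta$ and show that $K_0$ and $K_1$ have the same subsets of $\gamma$. Let $D_e=([\gamma]^{\le\nu})^{K_e}$. First we have:
\begin{equation}\label{approx}
\text{If $X\subseteq\gamma$ and $X\cap y\in K_e$ for all $y\in D_e$, then $X\in K_e$.}
\end{equation}
Indeed, $y\mapsto X\cap y$ is a function between two sets of $K_e$ of size $<\theta$. Hence goodness provides a function $T\in K_e$ as in Lemma \ref{branch}, with $\nu$ in place of $\ka$.

Let $X\in K_0$ be a subset of $\gamma$, and let $y\in D_1$. By goodness, every subset of $\gamma$ of size $\le\nu$ is contained in an element of $D_0$ and in an element of $D_1$. So there is an increasing sequence $\seq{y_i:i<\nu^+}$ of supersets of $y$ whose even terms are in $D_0$ and whose odd terms are in $D_1$. Let $z$ be its union. If $\size{w}\le\nu$, then $z\cap w=y_i\cap w$ for all large $i$. Thus $z\in K_0\cap K_1$ by \eqref{approx}.

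Since $\ot(z)<\nu^{++}$, the image of $X\cap z$ under the transitive collapse of $z$ belongs to the common trace. Hence $X\cap z\in K_1$, and so $X\cap y\in K_1$. By \eqref{approx}, $X\in K_1$. The other inclusion is symmetric.
\end{proof}

For a set $p$ of bounded subsets of $\nu^{++}$, let $I_p$ be the class of high $\theta$ for which there is a $\theta$-good set with trace $p$. If $I_p$ is unbounded, let
\[
W_p=\bigcup\{L[A]\cap V_\theta:\theta\in I_p,\ A\text{ is $\theta$-good with trace }p\}.
\]

\begin{lemma}\label{glue}
\begin{enumerate}
\item If $I_p$ is unbounded, then $W_p$ is a $\nu$-c.c.\ ground, and $W_p\cap V_\theta=L[A]\cap V_\theta$ for every $\theta$-good $A$ with trace $p$.
\item There are a ground $U$ and an ordinal $\theta_0$ such that $U\cap V_\theta\subseteq L[A]$ whenever $\theta>\theta_0$ is high and $A$ is $\theta$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
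(1). The equality follows from Lemma \ref{unique}. It implies that $W_p$ is transitive and closed under the G\"odel operations, that $W_p\cap V_\alpha\in W_p$ for all $\alpha$, and that each element of $W_p$ has a well-ordering in $W_p$. By Fact \ref{inner}, $W_p$ is an inner model of ZFC. It $\nu$-covers $V$, so Fact \ref{Buk} applies.

(2). There are only set many $p$. Let $\theta_0$ bound all those $I_p$ which are bounded. By Theorem \ref{DDG}, there is a ground $U$ contained in $W_p$ for every $p$ such that $I_p$ is unbounded. Now use (1).
\end{proof}

As observed in \cite[Section 4]{U1}, an argument of this kind removes the definability assumption from Fact \ref{Buk}.

\begin{cor}\label{external}
Let $W\subseteq N$ be models, and let $\nu$ be regular and uncountable in $N$. If $W$ $\nu$-covers $N$, then $W$ is a $\nu$-c.c.\ ground of $N$.
\end{cor}
\begin{proof}
Let $p\in W$ be the set of bounded subsets of $(\nu^{++})^N$ in $W$. Given a high cardinal $\theta$ of $N$, take a set of ordinals $A\in W$ which codes $V_{\theta+\om}^W$. In $N$, the set $A$ is $\theta$-good with trace $p$, and $L[A]\cap V_\theta=V_\theta^W$. So $I_p$ is unbounded in $N$, and $W=(W_p)^N$.
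\end{proof}

\begin{prop}\label{some ground}
If $M$ and $N$ $\ka$-cover each other, then they have a common ground.
\end{prop}
\begin{proof}
Apply Lemma \ref{glue}(2) in $M$ with $\nu=(\ka^{++})^M$, to get a ground $U$ of $M$ and an ordinal $\theta_0$. Let $\theta>\theta_0$ be high in $M$, and let $\seq{f_\alpha:\alpha<\delta}\in M$ list all functions from $\theta$ to $\theta$ in $M$. Apply Proposition \ref{common cover} to the single function $\seq{\alpha,\xi}\mapsto f_\alpha(\xi)$, and code the result by a set $A$ of ordinals, using G\"odel pairing. Then $A\in M\cap N$, and $A$ is $\theta$-good in $M$. Therefore
\[
V_\theta^U\subseteq L[A]^M=L[A]^N\subseteq N.
\]
Since $\theta$ can be arbitrarily large, $U\subseteq N$.

Take a successor cardinal $\la>\ka$ of $M$ such that $U$ $\la$-covers $M$. By Note \ref{basic}(4), $\la$ is a successor cardinal of $N$ as well. Since $M$ $\la$-covers $N$, so does $U$. By Corollary \ref{external}, $U$ is a ground of $N$.
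\end{proof}

\section{The chain condition of a common ground}\label{sec:cc}

Once we have a common ground $U$, the passage from a set to its cover can be described by a join-preserving map in $U$. Such maps reach a fixed point after only $\om$ steps, and this is why no cardinal is lost.

In this section $U$ is a model and $\ka$ is regular and uncountable in $U$. The letters $\bbB$ and $\bbC$ denote complete Boolean algebras of $U$ which force that $\ka$ is regular. Any forcing extension of $U$ in which $\ka$ is regular is given by such an algebra, since we may restrict to a condition.

\begin{define}
A sequence $\seq{b_\xi:\xi<\theta}\in U$ of elements of $\bbB$ is \emph{thin} if $\bbB$ forces that $\{\xi:b_\xi\in\dot G\}$ has order type $<\ka$. A map $\pi:\bbB\to\bbC$ in $U$ is \emph{tame} if it preserves arbitrary joins in $U$ and sends thin sequences to thin sequences.
\end{define}

Identity maps and compositions of tame maps are tame. So is the pointwise join of a family in $U$ of fewer than $\ka$ tame maps, because $\ka$ is forced to be regular.

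\begin{lemma}\label{tame cover}
Let $G$ be $(U,\bbB)$-generic, and let $\rho:\bbB\to\bbB$ be tame with $b\le\rho(b)$ for all $b$. Let $S=\rho^{-1}[G]$. Then $U[S]$ $\ka$-covers $U[G]$.
\end{lemma}
\begin{proof}
Let $\dot f$ be a name for a function from $\theta$ to $\theta$. In $U[S]$, define
\[
F(\xi)=\{\eta<\theta:\bv{\dot f(\xi)=\eta}\in S\}.
\]
We have $\dot f^G(\xi)\in F(\xi)$ because $G\subseteq S$. The sequence $\seq{\bv{\dot f(\xi)=\eta}:\eta<\theta}$ is thin, hence so is its image under $\rho$. Thus $\ot(F(\xi))<\ka$.
\end{proof}

\begin{define}
A set $S\subseteq\bbB$, not necessarily in $U$, is \emph{narrow} if:
\begin{enumerate}
\item For every $Y\subseteq\bbB$ in $U$, $\bigvee Y\in S$ if and only if $Y\cap S\neq\emptyset$.
\item For every thin sequence $\seq{b_\xi:\xi<\theta}$, the set $\{\xi:b_\xi\in S\}$ has order type $<\ka$.
\end{enumerate}
\end{define}

\begin{note}\label{names}
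If $\bbC$ forces that $\dot S$ is a narrow subset of $\bbB$, then $\pi(b)=\bv{b\in\dot S}$ defines a tame map $\pi:\bbB\to\bbC$, and $\dot S^H=\pi^{-1}[H]$ for every $(U,\bbC)$-generic $H$. The empty set is narrow, so every narrow set in $U[H]$ has such a name. Likewise, for a sequence $\seq{S_i:i<\la}\in U[H]$ of narrow sets, there is a sequence $\seq{\pi_i:i<\la}\in U$ of tame maps with $S_i=\pi_i^{-1}[H]$.
\end{note}

The ideal $J$ in the next proof plays the role of the infinitary theory in the proof of Bukovsk\'y's theorem in \cite{FFS}.

\begin{lemma}\label{narrow}
Let $G$ be $(U,\bbB)$-generic, and let $N\supseteq U$ be a model in which $\ka$ is regular and which $\ka$-covers $U[G]$. Then there is a narrow $S\in N$ with $G\subseteq S$.
\end{lemma}
\begin{proof}
In $U$, list the thin sequences without repetitions as $\seq{b^\alpha_\xi:\xi<\theta_\alpha}$ for $\alpha<\delta$. By Note \ref{basic}(2), there is $F\in N$ such that $\{\xi:b^\alpha_\xi\in G\}\subseteq F(\alpha)$ and $\ot(F(\alpha))<\ka$ for all $\alpha<\delta$. In $N$, define an increasing sequence of subsets of $\bbB$ by
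\begin{align*}
J_0&=\{0\}\cup\{b^\alpha_\xi:\alpha<\delta,\ \xi\in\theta_\alpha\setminus F(\alpha)\},\\
J_{i+1}&=\{b\in\bbB:b\le\textstyle\bigvee Y\text{ for some $Y\in\mathcal P(\bbB)^U$ with $Y\subseteq J_i$}\},
\end{align*}
taking unions at limit stages. The sequence stabilizes at some $J\in N$. Let $S=\bbB\setminus J$. By induction on $i$ and the genericity of $G$, each $J_i$ is disjoint from $G$. Hence $G\subseteq S$.

Condition (1) holds because $J$ is downward closed and closed under joins of sets in $U$. For (2), take a thin sequence. Deleting its repetitions gives a sequence in our list, so fewer than $\ka$ distinct terms belong to $S$. Each of these terms is nonzero, so by thinness it occurs fewer than $\ka$ times. Now (2) follows from the regularity of $\ka$ in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A common $\ka$-c.c.\ ground $\ka$-covers both models and is contained in both. So (2) implies (1).

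Assume (1). By Proposition \ref{some ground}, we can write $M=U[G]$ and $N=U[H]$, where $G$ is $(U,\bbB)$-generic and $H$ is $(U,\bbC)$-generic. We do not claim that $G$ and $H$ are mutually generic. By Lemma \ref{narrow} and Note \ref{names}, applied in both directions, there are tame maps $\pi:\bbB\to\bbC$ and $\pi':\bbC\to\bbB$ with $\pi[G]\subseteq H$ and $\pi'[H]\subseteq G$. Define
\[
\rho(b)=\bigvee_{n<\om}(\pi'\circ\pi)^n(b).
\]
Then $\rho$ is tame, $b\le\rho(b)$, and $\pi'(\pi(\rho(b)))\le\rho(b)$. Hence
\[
\rho(b)\in G\ \Longrightarrow\ \pi(\rho(b))\in H\ \Longrightarrow\ \pi'(\pi(\rho(b)))\in G\ \Longrightarrow\ \rho(b)\in G.
\]
So the set $S=\rho^{-1}[G]=(\pi\circ\rho)^{-1}[H]$ belongs to $M\cap N$, and $W=U[S]\subseteq M\cap N$. By Lemma \ref{tame cover}, $W$ $\ka$-covers $M$, and by transitivity it $\ka$-covers $N$. By Corollary \ref{external}, $W$ is a $\ka$-c.c.\ ground of both.
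\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $\seq{W_i:i<\la}$ be $\ka$-c.c.\ grounds of $V$, where $\la<\ka$. By Theorem \ref{DDG}, take a ground $U\subseteq\bigcap_{i<\la}W_i$, and write $V=U[G]$ with $G\subseteq\bbB$. By Lemma \ref{narrow}, we can choose in $V$ narrow sets $S_i\in W_i$ with $G\subseteq S_i$. Let $\seq{\pi_i:i<\la}\in U$ be tame maps from $\bbB$ to $\bbB$ with $S_i=\pi_i^{-1}[G]$.

Let $\rho$ be the pointwise join of all finite compositions of the $\pi_i$, including the identity. There are fewer than $\ka$ compositions, so $\rho$ is tame. Also $b\le\rho(b)$ and $\pi_i(\rho(b))\le\rho(b)$. For each $i<\la$,
\[
\rho(b)\in G\ \Longrightarrow\ \rho(b)\in S_i\ \Longrightarrow\ \pi_i(\rho(b))\in G\ \Longrightarrow\ \rho(b)\in G.
\]
Thus $S=\rho^{-1}[G]=\rho^{-1}[S_i]\in W_i$. So $U[S]\subseteq\bigcap_{i<\la}W_i$, and $U[S]$ is a $\ka$-c.c.\ ground of $V$ by Lemma \ref{tame cover} and Fact \ref{Buk}.
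\end{proof}

\begin{note}
We cannot ask in addition that the common ground compute the cardinals below $\ka$ correctly. If $g_0$ and $g_1$ are mutually generic over $L$ for $\mathrm{Col}(\om,\om_1^L)$, then $L[g_0]$ and $L[g_1]$ are Cohen grounds of $V=L[g_0,g_1]$, and their intersection is $L$. It is a $\ka$-c.c.\ ground for $\ka=\om_1^V=\om_2^L$.
\end{note}

\section{The size of a common ground}\label{sec:size}

For small grounds, the join-preserving maps can be decomposed into a small number of meet-preserving maps. This gives Theorem \ref{size} in the following stronger form.

\begin{prop}\label{centered}
Let $\mu$ be an infinite cardinal, and let $\seq{W_i:i<\mu}$ be grounds of $V$ of size $\le\mu$. Then there are a ground $W\subseteq\bigcap_{i<\mu}W_i$ and a poset $\bbP\in W$ by which $V$ is an extension of $W$, such that, in $V$, $\bbP$ is a union of $\mu$ centered sets and $\size{\bbP}\le2^\mu$. In particular $\bbP$ has the $(\mu^+)^V$-c.c.\ in both $V$ and $W$.
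\end{prop}
\begin{proof}
Write $V=W_i[K_i]$, where $K_i$ is generic for a poset $\bbP_i\in W_i$ whose underlying set is an ordinal below $\mu^+$. Let $\delta<\mu^+$ bound these ordinals. By Theorem \ref{DDG}, take a ground $U\subseteq\bigcap_i W_i$, and write $V=U[G]$ for a complete Boolean algebra $\bbB$ of $U$. Choose a $\bbP_i$-name $\tau_i\in W_i$ for $G$, and let
\[
R_i=\{\seq{p,b}\in\bbP_i\times\bbB:p\Vdash\check b\in\tau_i\}\in W_i.
\]
Then for all $i<\mu$ and $b\in\bbB$, we have $b\in G$ if and only if $\seq{p,b}\in R_i$ for some $p\in K_i$. Take names in $U$ for the sequences $\seq{K_i:i<\mu}$ and $\seq{R_i:i<\mu}$. Restricting $\bbB$, $G$ and the $R_i$ to the elements below a condition in $G$, we may assume that this equivalence, and the inclusions $\dot K_i\subseteq\delta$ and $\dot R_i\subseteq\delta\times\bbB$, are forced. Put $d_{i,p}=\bv{p\in\dot K_i}$ and $c_{i,p,b}=\bv{\seq{p,b}\in\dot R_i}$. Then
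\begin{equation}\label{decompose}
b=\bigvee_{p<\delta}(c_{i,p,b}\wedge d_{i,p})\qquad(i<\mu,\ b\in\bbB).
\end{equation}

In $U$, let $\bbD_i$ be the complete subalgebra generated by $\{c_{i,p,b}:p<\delta,\ b\in\bbB\}$, and let $\bbD=\bigcap_{i<\mu}\bbD_i$. Let $W=U[G\cap\bbD]$. By Fact \ref{inter}(1), $W\subseteq U[G\cap\bbD_i]=U[R_i]\subseteq W_i$. Writing $\pi_i$ for $\pi_{\bbD_i}$, we have
\begin{equation}\label{projection}
\pi_\bbD(b)=\bigvee\{\pi_{i_1}\cdots\pi_{i_n}(b):n<\om,\ i_1,\dotsc,i_n<\mu\}.
\end{equation}
Indeed, the right side lies between $b$ and $\pi_\bbD(b)$, and it belongs to $\bbD$ because every $\pi_i$ fixes it.

For $i<\mu$ and $p<\delta$, define
\[
\rho_{i,p}(b)=\pi_i(d_{i,p})\wedge\neg\pi_i(d_{i,p}\wedge\neg b).
\]
Then $\rho_{i,p}(0)=0$ and $\rho_{i,p}(b\wedge b')=\rho_{i,p}(b)\wedge\rho_{i,p}(b')$.

\begin{claim}
$\pi_i(b)=\bigvee_{p<\delta}\rho_{i,p}(b)$.
\end{claim}
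\begin{proof}[Proof of Claim]
Since $\pi_i(d_{i,p})=\pi_i(d_{i,p}\wedge b)\vee\pi_i(d_{i,p}\wedge\neg b)$, we have $\rho_{i,p}(b)\le\pi_i(b)$. Conversely, let $c=c_{i,p,b}\in\bbD_i$. By \eqref{decompose}, $c\wedge d_{i,p}\wedge\neg b=0$, so $c\wedge\pi_i(d_{i,p}\wedge\neg b)=0$. Hence
\[
\pi_i(c\wedge d_{i,p})=c\wedge\pi_i(d_{i,p})\le\rho_{i,p}(b).
\]
Now apply $\pi_i$ to \eqref{decompose}.
\end{proof}

For $v\in(\mu\times\delta)^{<\om}$, let $\rho_v$ be the corresponding composition of the maps $\rho_{i,p}$. By the claim, \eqref{projection}, and the fact that each $\pi_i$ preserves joins, we have $\pi_\bbD(b)=\bigvee_v\rho_v(b)$. In $V$, there are $\mu$ many $v$, and each set $F_v=\rho_v^{-1}[G]$ is either empty or a proper filter on $\bbB$. Let $I=\{b:\pi_\bbD(b)\notin G\}$. By genericity,
\[
\bbB\setminus I=\bigcup_vF_v.
\]

Let $\bbP$ be the poset of nonzero elements of $\bbB/I$. By Fact \ref{inter}(2), $V$ is an extension of $W$ by $\bbP$. The images of the $F_v$ are centered and cover $\bbP$. If $b\wedge\neg b'\notin I$, then some $F_v$ contains $b\wedge\neg b'$, so it contains $b$ but not $b'$. Thus the set $\{v:b\in F_v\}$ determines $b$ modulo $I$, and $\size{\bbP}\le2^\mu$.
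\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

In this section we prove Theorem \ref{optimal}. The starting model of GCH is called $U$, and the required extension is called $V$.

For the first part, we add a generic sequence of pairs of ordinals, let Cohen forcing select one member of each pair, and then forget the pairs.

\begin{proof}[Proof of Theorem \ref{optimal}(1)]
Let $R$ be the set of regular uncountable cardinals $\le\la$. Let $\bbQ$ be the Easton product, over $\ka\in R$, of the posets ${}^{<\ka}(\ka\times\ka)$ ordered by extension. It is $\sigma$-closed, preserves cofinalities, and adds $g=\seq{g_\ka:\ka\in R}$ with $g_\ka:\ka\to\ka\times\ka$. Put $J_\ka=\{\ka\}\times\ka\times(\ka\times\ka)$ and $J=\bigcup_{\ka\in R}J_\ka$, and let $c:J\to2$ be generic over $U[g]$ for $\Fn(J,2)$. Define $f=\seq{f_\ka:\ka\in R}$ by
\[
f_\ka(\xi)=e_{c(\ka,\xi,e)},\qquad\text{where }e=\seq{e_0,e_1}=g_\ka(\xi).
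\]
Let $V=U[c,f]$. It is a forcing extension of $U$ by Fact \ref{inter}(1), and it preserves cofinalities because $U[g][c]$ does.

Fix $\ka\in R$. Let $s\in U$ be a countably infinite subset of $J_\ka$; there are $\ka$ many such $s$. Let $f^s$ be obtained from $f$ by deleting the values $f_\ka(\xi)$ for which $\seq{\ka,\xi,e}\in s$ for some $e$. Put
\[
W_s=U[c\res(J\setminus s),f^s]\subseteq V.
\]
Then $W_s\subseteq U[g][c\res(J\setminus s)]$, so $c\res s$ is Cohen generic over $W_s$. The deleted values can be computed from $c$ and a proper initial segment of $g_\ka$, and that initial segment is in $U$. Hence $V=W_s[c\res s]$, and $W_s$ is a Cohen ground.

Let $N=U[g][c\res(J\setminus J_\ka)]$.

\begin{claim}
If $h:\ka\to\ka$ belongs to every $W_s$, then $h\in N$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose not. In $N$, take an $\Fn(J_\ka,2)$-name $\dot h$ for $h$ which is forced to be a function from $\ka$ to $\ka$, and take $p_0\subseteq c$ forcing $\dot h\notin N$. For each $p\le p_0$, choose $\xi_p$ such that $p$ does not decide $\dot h(\xi_p)$, and a maximal antichain $A_p$ of conditions deciding $\dot h(\xi_p)$. By the c.c.c., there is a countable $s_0\subseteq J_\ka$ in $N$ with $\dom(p_0)\subseteq s_0$ such that $A_p\subseteq\Fn(s_0,2)$ for all $p\le p_0$ in $\Fn(s_0,2)$. Let $x\in N$ be the set of the $\xi_p$ for these $p$.

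Since $N$ is a c.c.c.\ extension of a $\sigma$-closed extension of $U$, there is a countably infinite $s\in U$ with $s_0\subseteq s\subseteq J_\ka$. As $h\in W_s$, mutual genericity gives
\[
h\res x\in N[c\res s]\cap N[c\res(J_\ka\setminus s)]=N.
\]
So some $q\le p_0$ decides $\dot h(\xi)$ for all $\xi\in x$. Let $p=q\res s_0$. The conditions $p$ and $q$ are compatible with the same elements of $A_p$, so $p$ decides $\dot h(\xi_p)$. This is a contradiction.
\end{proof}

\begin{claim}\label{no bound}
There is no $h:\ka\to\ka$ in $N\cap V$ with $f_\ka(\xi)<h(\xi)$ for all $\xi<\ka$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose $h$ is such a function. Since $h\in N$, it has a name $\tau$ whose value depends only on $g$ and $c\res(J\setminus J_\ka)$. Since $h\in V$, by Fact \ref{inter}(1) it has a name $\sigma$ whose value depends only on $c$ and $f$. Take a condition $\seq{q,p}$ in the generic filter on $\bbQ\times\Fn(J,2)$ which forces that $\sigma=\tau$ and that $\dot f_\ka(\xi)<\tau(\xi)$ for all $\xi<\ka$.

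Choose $\xi<\ka$ outside the domain of $q(\ka)$ such that no $\seq{\ka,\xi,e}$ is in $\dom(p)$. Changing $g_\ka(\xi)$, or finitely many of the values $c(\ka,\xi,e)$, gives another generic filter containing $\seq{q,p}$. Let $g_\ka(\xi)=\seq{\alpha,\beta}$ and $\eta=h(\xi)$. We make three changes in succession.
\begin{enumerate}
\item Set both $c(\ka,\xi,\seq{\alpha,\beta})$ and $c(\ka,\xi,\seq{\alpha,\eta})$ to $0$. The value of $\tau$ does not change.
\item Set $g_\ka(\xi)$ to $\seq{\alpha,\eta}$. We have $f_\ka(\xi)=\alpha$ both before and after this step, so the value of $\sigma$ does not change.
\item Set $c(\ka,\xi,\seq{\alpha,\eta})$ to $1$. The value of $\tau$ does not change.
\end{enumerate}
The values of $\sigma$ and $\tau$ agree at every stage, so at the end the value of $\tau$ is still $h$. But now $f_\ka(\xi)=\eta=h(\xi)$, contrary to the choice of $\seq{q,p}$.
\end{proof}

Every $\ka$-c.c.\ ground of $V$ contains a function $h:\ka\to\ka$ which is everywhere above $f_\ka$. By the two claims, no such ground is contained in $\bigcap_sW_s$.
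\end{proof}

\begin{note}
This example also shows that the two directions of covering in Theorem \ref{main} cannot be treated separately. The models $U[g]$ and $V$ have a common ground, and $U[g]$ $\om_1$-covers $V$. Yet, by Claim \ref{no bound}, $U[g]$ contains no $\ka$-c.c.\ ground of $V$ for any $\ka\in R$.
\end{note}

For the second part we use two enumerations of one set of generic functions. The symmetry argument is the familiar one from Cohen's model for the failure of choice.

\begin{proof}[Proof of Theorem \ref{optimal}(2)]
Let $\bbQ=\Fn(\nu\times\theta,2,\nu)$. We write its generic object as $g=\seq{g_\xi:\xi<\nu}$, with \emph{columns} $g_\xi:\theta\to2$. Let $\bbS$ be the poset of partial injections from $\nu$ to $\nu$ of size $<\nu$. It has size $\nu$ and adds a permutation $t$ of $\nu$. Let $V=U[g,t]$ be an extension by $\bbQ\times\bbS$. This product is ${<}\nu$-closed and has the $\nu^+$-c.c., so it preserves cofinalities. Counting names shows that $2^\nu=2^\mu=\theta$ in $V$, and that GCH is preserved if $\nu=\mu$ and $\theta=\mu^+$.

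In $U[t]$, the permutation $t$ induces an automorphism of $\bbQ$. So $g\circ t=\seq{g_{t(\xi)}:\xi<\nu}$ is $(U[t],\bbQ)$-generic. Let $W_0=U[g]$ and $W_1=U[g\circ t]$. Then $t$ is $\bbS$-generic over both models, and $V=W_0[t]=W_1[t]$.

\begin{claim}
For every set $A\in W_0\cap W_1$ of ordinals, there is $a\in([\nu]^{<\nu})^U$ with $A\in U[g\res a]$.
\end{claim}
\begin{proof}[Proof of Claim]
Take $\bbQ$-names with $A=\tau^g=\sigma^{g\circ t}$, and a condition $\seq{q,s}$ in the generic filter which forces the second equality. Let $a$ consist of the range of $s$ and the indices of the columns used by $q$. If $\pi\in U$ is a permutation of $\nu$ fixing $a$ pointwise, then $\seq{g\circ\pi,\pi^{-1}\circ t}$ is generic and extends $\seq{q,s}$. Hence
\[
\tau^{g\circ\pi}=\sigma^{g\circ\pi\circ\pi^{-1}\circ t}=A.
\]
Suppose $r\in\bbQ$ agrees with $g$ on the columns in $a$. Then $g\circ\pi$ extends $r$ for some such $\pi$. This holds by density, since the other columns of $r$ can be moved to columns unused by any given condition. Therefore $A$ is the set of all $\alpha$ such that some $r$ which agrees with $g\res a$ forces $\alpha\in\tau$. So $A\in U[g\res a]$.
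\end{proof}

Now let $W\subseteq W_0\cap W_1$ and $V=W[K]$, where $K$ is generic for a poset $\bbP\in W$ whose underlying set is an ordinal. Take a name $\dot g\in W$ for $g$, and let
\[
X=\{\seq{p,\xi,\alpha,k}\in\bbP\times\nu\times\theta\times2:p\Vdash\dot g_\xi(\alpha)=k\}\in W.
\]
By the claim, $X\in U[g\res a]$ for some $a$ of size $<\nu$. Fix $\xi\in\nu\setminus a$. Then $g_\xi$ is the union of the partial functions
\[
h_p=\{\seq{\alpha,k}:\seq{p,\xi,\alpha,k}\in X\}\qquad(p\in K),
\]
each of which is in $U[g\res a]$. Since $g_\xi$ is generic over $U[g\res a]$ for $\Fn(\theta,2,\nu)^U$, each $h_p$ is contained in a condition, and so has size $<\nu$. As $\nu<\theta$, we conclude that $\size{\bbP}\ge\theta=2^\mu$.
\end{proof}

\section{Some applications of the main theorems}

We begin with the generic multiverse. Two models in the same generic multiverse need not have a common forcing extension (see \cite{Ham}), but they have a common ground by \cite[Section 7]{U1}. We can now recognize such pairs without reference to forcing.

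\begin{cor}
Let $M$ and $N$ be models.
\begin{enumerate}
\item $N$ can be reached from $M$ by finitely many steps to a ground or a forcing extension if and only if $M$ and $N$ $\ka$-cover each other for some $\ka$.
\item Let $\ka$ be regular and uncountable in $M$. If $N$ can be reached from $M$ by finitely many steps to a $\ka$-c.c.\ ground or a $\ka$-c.c.\ forcing extension, then $M$ and $N$ have a common $\ka$-c.c.\ ground.
\end{enumerate}
\end{cor}
\begin{proof}
In (2), $\ka$ is regular in every model along the path, and adjacent models $\ka$-cover each other. By transitivity so do $M$ and $N$, and Theorem \ref{main} applies. Every finite path is of this kind for a large enough $\ka$, which gives one direction of (1). The other direction is Theorem \ref{main}.
\end{proof}

The \emph{mantle} is the intersection of all grounds. Mantles for restricted classes of posets were proposed in \cite{FHR}; see also Lietz \cite{Lietz}. Theorem \ref{main} supplies the directedness which the argument of \cite{FHR} requires in the case of the $\ka$-c.c.

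\begin{cor}
Let $\ka$ be a regular uncountable cardinal. The intersection of all $\ka$-c.c.\ grounds is a model of ZF, and it is unchanged by passing to a $\ka$-c.c.\ ground or a $\ka$-c.c.\ forcing extension.
\end{cor}
\begin{proof}
Let $C$ be the intersection, and let $W$ be a $\ka$-c.c.\ ground of $V$. Every $\ka$-c.c.\ ground of $W$ is one of $V$. By Theorem \ref{main}, every $\ka$-c.c.\ ground of $V$ contains one of $W$. Hence $C^W=C$. The same argument applies in a $\ka$-c.c.\ extension of $V$, which gives the invariance.

It follows that $C\cap V_\alpha\in W$ for every such $W$, so $C\cap V_\alpha\in C$ for every $\alpha$. Since $C$ is transitive and closed under the G\"odel operations, Fact \ref{inner} applies.
\end{proof}

Finally, the \emph{$\ka$-mantle} is the intersection of the grounds of size $<\ka$. Usuba \cite{U2} proved that it equals the mantle when $\ka$ is extendible, and Goldberg \cite{Gol} showed that the mantle need not then be a ground of size $<\ka$.

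\begin{cor}
If $\ka$ is an uncountable strong limit cardinal, then the $\ka$-mantle contains a ground over which $V$ is generic for a $\ka^+$-c.c.\ poset of size $\le2^\ka$. If $\ka$ is extendible, then this ground is the mantle.
\end{cor}
\begin{proof}
A ground $W$, given by a poset whose underlying set is a cardinal $\delta$ of $W$, is determined by that poset and $\mathcal P(\delta)^W$ (\cite[Section 3]{U1}). So there are at most $\ka$ many grounds of size $<\ka$, and Theorem \ref{size} applies with $\mu=\ka$. If $\ka$ is extendible, the resulting ground is contained in the mantle, and therefore equal to it.
\end{proof}

\end{document}
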